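# Critical and optimal lattice depths for backward transport of ultracold atoms in a moving optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Atoms in the D band of an accelerated optical lattice can move against the lattice, and an S-band admixture tunes their velocity. This was observed by Yu *et al.* at depths of 5–15 $E_r$. Here we determine analytically when the backward transport exists and which depth maximizes it. For slow acceleration, every superposition of even bands that contains an excited band has exactly one reversal curve in the plane of time and depth. Net backward transport in the D band ends at a critical depth between 26 and 27 $E_r$. For a high even band $n$ it survives up to approximately $(\pi^2/4)n^2E_r$. We also obtain the S–D weight at which the transport vanishes. As the acceleration $a_L$ tends to zero, the optimal depth scales as $a_L^{1/5}$ for D-band atoms and as $a_L^{2/9}$ for S–D superpositions, with exact prefactors.

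## I. Introduction

A moving optical lattice exerts a controllable inertial force on ultracold atoms. It has been used to observe Bloch oscillations [1] and to measure how atoms in different bands are dragged [2,3]. Browaeys *et al.* also observed backward momentum transfer in the first excited band [3]. For atom interferometry, the depth and acceleration have been chosen to reduce phase noise and loss [4,5].

Yu *et al.* [6] showed that S-band and D-band atoms acquire opposite velocities in an accelerated lattice, and changed the sign of the velocity through the superposition weight. They also found that the backward distance first grows and then shrinks with depth. Their measurements and simulations cover two bands at selected parameters. They leave open where the effect ends, whether it can return in a deeper lattice, and where the optimum lies.

General band theory does not settle these questions. Geller and Vignale proved that a band velocity never exceeds its empty-lattice value [7], but this allows either direction for even excited bands. Comparison theorems order band widths and effective masses by the parameters of a conformal map [8], rather than by the depth.

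In this work we answer the three questions within the noninteracting model of Ref. [6]. We derive an exact identity for the depth dependence of every band velocity, starting from a known recursion for density moments [9]. Together with a concavity property of the bands, it gives the complete direction diagram over half a Bloch period. We then combine an exact formula for the transport distance with the theory of a Landau–Zener sweep that starts at the anticrossing [10]. This gives the optimal depth. To our knowledge, Results 1–3 below are new, apart from the simple inequalities credited there.

Section II sets up the model and the adiabatic method. Section III derives two properties of the band velocities. The transport results are in Sec. IV, and Sec. V discusses them. Three longer calculations are placed in the appendices.

## II. Transport process in a moving optical lattice and theoretical method

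### A. Transport process

The acceleration $a_L>0$ is switched on at $t=0$, and the laboratory Hamiltonian is

$$
\hat H=\frac{\hat p^2}{2m}+\frac{V_0}{2}\cos\left[2k_L\left(x-\tfrac12a_Lt^2\right)\right].
$$

We measure length in $1/k_L$, energy in $E_r=\hbar^2k_L^2/2m$ and velocity in $v_r=\hbar k_L/m$, and define

$$
s=\frac{V_0}{4E_r},\qquad k=\frac{a_Lt}{v_r},\qquad \epsilon=\frac{ma_L}{k_LE_r}.
$$

Thus $k$ is the lattice velocity, and half a Bloch period corresponds to $0\le k\le1$. The atoms start at zero quasi-momentum. Translating to the lattice position and removing a global phase gives

$$
i\epsilon\,\partial_k\psi=H(k)\psi,\qquad H(k)=(p-k)^2+2s\cos2x, \tag{1}
$$

on $\pi$-periodic functions. The translation leaves $p$ unchanged, so $\langle p\rangle$ is the laboratory velocity.

Let $E_n(k)$ and $\phi_n(k)$ be the eigenvalues and eigenvectors, with $n=0,1,2,3,\dots$ for the S, P, D, F, … bands. We use standard facts about the Mathieu equation [11]. For $s>0$ all gaps are open, and $E_n$ is analytic, even and 2-periodic in $k$. The vectors $\phi_n$ can be chosen with real Fourier coefficients. On $0<k<1$, the derivative $E_n'=\partial_kE_n$ is positive for even $n$ and negative for odd $n$. For small $s$,

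$$
\begin{aligned}
E_0(0)&=O(s^2), & E_{0,1}(1)&=1\mp s+O(s^2),\\
E_1(0)&=4-\tfrac1{12}s^2+O(s^4), & E_2(0)&=4+\tfrac5{12}s^2+O(s^4),\\
E_{2,3}(1)&=9+\tfrac1{16}s^2+O(s^3).
\end{aligned} \tag{2}
$$

As in Ref. [6], $S_a$ is the distance traveled in half a Bloch period. We write $S_a=\sigma E_r/(ma_L)$, so that $\sigma=2\int_0^1\langle p\rangle\,dk$. Equation (1) gives $d\langle H\rangle/dk=2k-2\langle p\rangle$. Hence

$$
\sigma=1-\langle H\rangle_{k=1}+\langle H\rangle_{k=0}. \tag{3}
$$

This work–energy relation is exact at every acceleration. It includes all interband transitions and all interference.

### B. Multi-band adiabatic method

We need Kato's adiabatic estimate [12] in a form that allows gaps inside a group of bands to close. Let $\Pi(k)$ project on a finite group of bands that is separated from the rest on a subinterval of $[0,1]$. Choose an orthonormal basis $e_i(k)$ of its range with $\Pi e_i'=0$. Put $h_{ij}=\langle e_i|H|e_j\rangle$ and

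$$
\chi=\sum_i c_ie_i,\qquad i\epsilon c'=hc. \tag{4}
$$

Then $(i\epsilon\partial_k-H)\chi=i\epsilon\Pi'\chi$. The operator

$$
X=\sum_{n\in\text{group}}(H-E_n)^{-1}(1-\Pi)\,\Pi'\,|\phi_n\rangle\langle\phi_n|
$$

satisfies $HX-XH=\Pi'\Pi$ and $X\Pi'\Pi=0$. Therefore

$$
(i\epsilon\partial_k-H)(\chi+i\epsilon X\chi)=-\epsilon^2X'\chi .
$$

If $\psi=\chi$ initially, unitarity gives

$$
\|\psi-\chi\|\le\epsilon\left(2\max\|X\|+\max\|X'\|\right). \tag{5}
$$

The operator $X$ is a contour integral of $(H-z)^{-1}\Pi'\Pi(H-z)^{-1}$ around the group. For bounded $s$, the error is thus $O(\epsilon)$ uniformly, provided the gap surrounding the group is bounded below. For a single band with a small gap $\delta$, it is $O(\epsilon/\delta^3)$.

Since $H'$ is bounded relative to $H$, the quantity $N=\|(H+2s+1)\psi\|^2$ obeys $N'\le CN$. So $\|H\psi\|$ is bounded independently of $\epsilon$. An $O(\epsilon)$ error in the state then produces only an $O(\epsilon)$ error in $\langle p\rangle$ and $\langle H\rangle$.

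Consider a finite superposition $\psi(0)=\sum_n\gamma_n\phi_n(0)$ with weights $w_n=|\gamma_n|^2$. At fixed $s>0$, Eq. (5) yields

$$
\langle p\rangle=u+\sum_{l\ne n}\gamma_l^*\gamma_n\langle\phi_l|p|\phi_n\rangle\,
e^{\frac{i}{\epsilon}\int_0^k(E_l-E_n)}+O(\epsilon),
$$

$$
u=\sum_nw_nu_n,\qquad u_n=k-\tfrac12E_n'(k). \tag{6}
$$

The double sum is the interference seen in Ref. [6]. Integration by parts shows that its integral over any interval of $k$ is $O(\epsilon)$. The *drift* $u$ therefore governs the displacement.

## III. Description of the band velocities

### A. Dependence on the lattice depth

The density $\rho=|\phi_n|^2$ is a sum of squares of two real solutions of the stationary equation with $V=2s\cos2x$. It therefore satisfies

$$
\rho_{xxx}+4(E-V)\rho_x-2V_x\rho=0 .
$$

The density is even, and its Fourier coefficients $\rho_j=\langle\cos2jx\rangle$ decay rapidly, with $\rho_0=1$. They obey the recursion used in the quantum bootstrap [9]:

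$$
2j(E-j^2)\rho_j=s\left[(2j-1)\rho_{j-1}+(2j+1)\rho_{j+1}\right]. \tag{7}
$$

Take a second Bloch state at the same depth, with energy $\tilde E$ and coefficients $\tilde\rho_j$. Multiply Eq. (7) by $\tilde\rho_j$, subtract the same expression with the states exchanged, and sum over $j\ge1$. The right side telescopes:

$$
2(E-\tilde E)\sum_{j\ge1}j\rho_j\tilde\rho_j=s(\tilde\rho_1-\rho_1).
$$

The Hellmann–Feynman theorem gives $\partial_sE=2\rho_1$, so

$$
s\,\partial_s(E-\tilde E)=-4(E-\tilde E)\sum_{j\ge1}j\rho_j\tilde\rho_j .
$$

Let the second state approach the first within the same band. We obtain

$$
\frac{\partial\ln|E_n'(k)|}{\partial\ln s}=-4\sum_{j\ge1}j\rho_j^2<0,\qquad 0<k<1. \tag{8}
$$

The inequality is strict, because Eq. (7) with $j=1$ would read $0=s$ for a uniform density. Dividing the two-state identity for $E_n(k)-E_n(0)$ by $k^2$ shows that $E_n''(0)$ obeys the same equation.

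For large $s$, trial functions localized in one well give $E_n\le-2s+O(\sqrt s)$. Since $2s\rho_1\le E_n$, we have $\rho_1\to-1$, and the right side of Eq. (8) is eventually below $-1$.

Consequently, $|E_n'(k)|$ decreases strictly from its empty-lattice value to zero as $s$ increases from $0$ to $\infty$. The curvature $|E_n''(0)|$ also decreases strictly to zero. For even $n$, the initial value of $E_n'(k)$ is $2(n+k)$. The signed width

$$
\Delta_n=E_n(1)-E_n(0)
$$

then decreases strictly from $2n+1$ to $0$.

### B. Dependence on the quasi-momentum

We next show that, for even $n$,

$$
E_n'(k)/k\ \text{ is strictly decreasing on }0<k<1. \tag{9}
$$

We use the complex quasi-momentum $K(E)$, defined so that $\cos\pi K$ is half the trace of the one-period transfer matrix. It has the following properties [8,13].

- It is analytic for $\operatorname{Im}E>0$ and continuous up to the real axis, with $K=\sqrt E+O(1)$ at infinity.
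- On the real axis, $\operatorname{Re}K$ is nondecreasing. The imaginary part vanishes on the bands and is positive elsewhere.
- On an even band, $K(E_n(k))=n+k$.

Put $z=E-E_n(0)$ and $G(z)=(K-n)/\sqrt z$. Since $(K-n)^2$ is analytic and vanishes at $z=0$, the function $G$ is continuous there. At infinity, $G=1+O(|z|^{-1/2})$. On the real axis,

$$
\operatorname{Im}G=\frac{\operatorname{Im}K}{\sqrt z}\quad(z>0),\qquad
\operatorname{Im}G=\frac{n-\operatorname{Re}K}{\sqrt{|z|}}\quad(z<0).
$$

Thus $\operatorname{Im}G$ is nonnegative, vanishes on $(0,\Delta_n)$, and is not identically zero. For $0<z<\Delta_n$, Cauchy's formula gives

$$
G(z)=1+\frac1\pi\int\frac{\operatorname{Im}G(\zeta)}{\zeta-z}\,d\zeta,\qquad
\frac{d^2(zG)}{dz^2}=\frac2\pi\int\frac{\zeta\operatorname{Im}G(\zeta)}{(\zeta-z)^3}\,d\zeta>0 .
$$

The last integrand is nonnegative both for $\zeta<0$ and for $\zeta>\Delta_n$. On the band, $k^2=zG^2$ with $G>0$, so

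$$
\frac{d^2(k^2)}{dz^2}=2G\,\frac{d^2(zG)}{dz^2}+2z\left(\frac{dG}{dz}\right)^2>0 .
$$

Hence $d(k^2)/dz=2k/E_n'$ increases strictly, which proves Eq. (9).

## IV. Results

### A. Direction of transport

Section III A gives $0<u_0<k$ for $0<k<1$, the strict form of the bound in Ref. [7]. For odd bands, $E_n'<0$ gives $u_n>k$. Only even excited bands can therefore drift backward in the first half period.

**Result 1.** *Take a single even band $n\ge2$, or any finite superposition of even bands other than the pure S band. There is a continuous, strictly decreasing function $s_w:[0,1)\to(0,\infty)$, with $s_w(k)\to0$ as $k\to1$, such that for $0<k<1$*

$$
u(k,s)<0\iff s<s_w(k),\qquad u(k,s)=0\iff s=s_w(k).
$$

*For $s<s_w(0)$ the drift starts backward and reverses exactly once. For $s\ge s_w(0)$ it is forward throughout.*

To prove this, consider the ratio of the drift to the lattice velocity,

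$$
r(k,s)=\frac uk=1-\sum_nw_n\frac{E_n'(k)}{2k}.
$$

It extends continuously to $k=0$. By Eqs. (8) and (9), it increases strictly in $s$ for $0\le k<1$, and strictly in $k$. As $s\to\infty$, $r\to1$. As $s\to0$, $r\to-\sum_n nw_n/k<0$ for $k>0$, and monotonicity in $k$ then gives $r(0,s)\to-\infty$.

Each $k\in[0,1)$ therefore has exactly one zero $s_w(k)$. Continuity and strict monotonicity of $r$ make $s_w$ continuous and strictly decreasing. Finally, $r(1,s)=1$ for every $s>0$, which forces $s_w(k)\to0$ as $k\to1$.

In the D band, the backward drift never returns under continued acceleration. On $[1,2]$ we have $E_2'\le0$. On $(2,3)$ we have $E_2'/2<2+(k-2)=k$. For $k\ge3$ we have $E_2'/2<3\le k$.

### B. Transport distance of superposition states

Equations (3) and (5) give

$$
\sigma=\sigma_0+O(\epsilon),\qquad \sigma_0=1-\sum_nw_n\Delta_n, \tag{10}
$$

uniformly on compact intervals of $s>0$. The relative phases do not enter $\sigma_0$.

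**Result 2.** *Each even band $n\ge2$ has a unique critical depth $V_n^c$, at which its width is one recoil energy. Its net transport $\sigma_0$ is backward exactly when $V_0<V_n^c$. The critical depths satisfy*

$$
26E_r<V_2^c<27E_r,\qquad \lim_{n\to\infty}\frac{V_n^c}{n^2E_r}=\frac{\pi^2}{4}. \tag{11}
$$

*For $V_0<V_2^c$, an S–D superposition with D-band weight $W_d$ has $\sigma_0<0$ exactly when*

$$
W_d>W_c=\frac{1-\Delta_0}{\Delta_2-\Delta_0}. \tag{12}
$$

*The weight $W_c$ increases strictly from 0 to 1 as $V_0$ increases from 0 to $V_2^c$. For $V_0>V_2^c$, every superposition of the S, P, D and F bands has $\sigma_0>0$.*

Existence and uniqueness follow because $\Delta_n$ decreases strictly from $2n+1$ to $0$. The two parts of Eq. (11) are derived in Appendices A and B.

Equation (12) follows from Eq. (10), and can be written as

$$
\frac{W_c}{1-W_c}=\frac{1-\Delta_0}{\Delta_2-1}.
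$$

Between $V_0=0$ and $V_2^c$, the numerator increases strictly from $0$, while the denominator decreases strictly from $4$ to $0$. This gives the behavior of $W_c$. Above $V_2^c$ we have $\Delta_0,\Delta_2<1$ and $\Delta_1,\Delta_3<0$, which proves the last statement.

### C. Optimal lattice depth at a given acceleration

Now let $\psi(0)=\gamma_0\phi_0(0)+\gamma_2\phi_2(0)$ with $W=W_d>0$. The value $\sigma_0$ approaches its infimum $-4W$ only as $s\to0$. At fixed acceleration, however, a vanishing lattice transports nothing. The optimum lies where the error in Eq. (10) is no longer uniform.

**Result 3.** *Fix the weight $W\in(0,1]$, the relative phase, and any maximal available depth. Let $V_{\rm opt}=4s_{\rm opt}E_r$ minimize the exact distance $\sigma$ over all depths up to that maximum. For D-band atoms, $W=1$,*

$$
s_{\rm opt}\sim\left(\frac{393216}{17}\right)^{1/10}\epsilon^{1/5},\qquad
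\sigma_{\min}+4\sim\frac{85}{192}\,s_{\rm opt}^2 . \tag{13}
$$

*For superpositions, $0<W<1$,*

$$
s_{\rm opt}\sim\left(\frac{16384\,W}{1-W}\right)^{1/9}\epsilon^{2/9},\qquad
\sigma_{\min}+4W\sim\frac98(1-W)\,s_{\rm opt}. \tag{14}
$$

*Here $\sim$ means that the ratio tends to 1 as $\epsilon\to0$.*

In decimal form, Eq. (13) reads $V_{\rm opt}\approx10.9\,\epsilon^{1/5}E_r$ and $\sigma_{\min}\approx-4+3.30\,\epsilon^{2/5}$.

For the proof, let $\psi_S$ and $\psi_D$ be the solutions that start in the S and D bands. Let $L$ be the combined S- and P-band population of $\psi_D$ at $k=1$. Appendix C proves two facts in the joint limit $s,\epsilon\to0$.

(i) If $\epsilon/s^4\to0$, then $L\sim256\,\epsilon^2/s^8$.

(ii) If $\epsilon/s^4$ stays bounded away from zero, so does $L$.

For small $s$, the groups {S} and {P, D} are uniformly isolated on $0\le k\le\frac12$. The groups {S, P} and {D, F} are uniformly isolated on $\frac12\le k\le1$. This can be read from the free energies $(2j-k)^2$. By Eq. (5), up to $O(\epsilon)$, the final state $\psi_S(1)$ lies in {S, P} and $\psi_D(1)$ lies in the lowest four bands.

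Let $L_S$ be the P-band population of $\psi_S(1)$. The smallest S–P gap is $2s+O(s^2)$, so Eq. (5) gives $L_S=O(\epsilon^2/s^6)$. Equations (2) and (3) now give the distances of the two components:

$$
\sigma_S=s(1-2L_S)+O(s^2+\epsilon),
$$

$$
\sigma_D=-4+\tfrac{17}{48}s^2+8L+O(s^3+sL+\epsilon).
$$

Transitions from D to F affect only the $O(s^3)$ term, because those bands are nearly degenerate at $k=1$.

The two solutions remain orthogonal, and $H(1)-1=O(s)$ on {S, P}. The interference term in the final energy therefore contains

$$
\langle\psi_S|H(1)|\psi_D\rangle=\langle\psi_S|H(1)-1|\psi_D\rangle=O(s\sqrt L+\epsilon).
$$

The corresponding term vanishes at $k=0$. Altogether,

$$
\sigma=(1-W)\sigma_S+W\sigma_D+\sqrt{W(1-W)}\;O(s\sqrt L+\epsilon). \tag{15}
$$

Along any sequence with $s\to0$ and $\epsilon/s^4\to0$, we have $L_S\to0$ and $L\to0$. Fact (i) then reduces Eq. (15) to

$$
\sigma+4W\sim As^\kappa+2048\,W\frac{\epsilon^2}{s^8},\qquad
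(A,\kappa)=\begin{cases}(17/48,\,2),&W=1,\\(1-W,\,1),&W<1.\end{cases} \tag{16}
$$

The right side is smallest at $s_*$, where $s_*^{8+\kappa}=16384\,W\epsilon^2/(\kappa A)$. Its value there is $(1+\kappa/8)As_*^\kappa$. Since $\epsilon/s_*^4\to0$, Eq. (16) applies at $s_*$, and $\sigma(s_*)\to-4W$.

It remains to show that no other depth does better. The distance is continuous in $s$ and vanishes at $s=0$, so a positive minimizer exists for small $\epsilon$. On any compact interval of $s>0$, Eq. (10) keeps $\sigma$ a fixed amount above $-4W$. Hence $s_{\rm opt}\to0$.

Equation (15) then gives $\sigma_{\min}+4W=8WL+o(1)$, which forces $L\to0$. By fact (ii), $\epsilon/s_{\rm opt}^4\to0$, so Eq. (16) also applies at the minimizer. With $\lambda=s_{\rm opt}/s_*$, comparison with $s_*$ gives

$$
\frac{8\lambda^\kappa+\kappa\lambda^{-8}}{8+\kappa}\le1+o(1).
$$

The left side has its unique minimum, equal to 1, at $\lambda=1$, and diverges at both ends. Thus $\lambda\to1$, which proves Eqs. (13) and (14).

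## V. Discussion and conclusions

The two exponents have a simple origin. In both cases, a shallow lattice loses D-band atoms to the P band at the start of the sweep, with probability $256\epsilon^2/s^8$. For pure D-band atoms, this competes with a band narrowing of order $s^2$. An S-band admixture adds a forward drag of order $s$, which favors a shallower lattice.

The experiment of Ref. [6], with $^{87}$Rb at 1064 nm and $a_L=15\ \mathrm{m/s^2}$, has $\epsilon\approx0.27$. The leading term of Eq. (13) gives $V_{\rm opt}\approx8.4E_r$. This lies inside the range 5–15 $E_r$ over which the backward distance was seen to rise and fall. We have not bounded the corrections at this value of $\epsilon$, so the comparison is only indicative.

Equations (3), (8) and (9) are exact. Results 1 and 2 concern the slow limit, and Result 3 is asymptotic in the acceleration. Interactions and the momentum width of the cloud are neglected, as in the simulations of Ref. [6]. No new experiment or simulation is reported.

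In summary, the backward transport observed in Ref. [6] occupies a single region of time and depth for every superposition of even bands with an excited component. In the D band, net backward transport ends between 26 and 27 $E_r$, and higher even bands restore it at any depth. The balancing weight is unique, and the optimal depth follows explicit power laws.

## Appendix A: Critical depth of the D band

The energy $E_2(0)$ is the second eigenvalue in the basis $\cos2jx$, and $E_2(1)$ is the second eigenvalue in the basis $\sin(2j+1)x$ [11]. Both matrices are tridiagonal. Eliminating all components except the second gives

$$
\mathcal A(E)=E-4-\frac{2s^2}{E}+\cfrac{s^2}{16-E-\cfrac{s^2}{36-E-R_A}},
$$

$$
\mathcal B(E)=E-9-\frac{s^2}{E-1+s}+\cfrac{s^2}{25-E-\cfrac{s^2}{49-E-R_B}}.
$$

Let $1<s\le6.75$ and $0<E\le10$. Then $s^2<46$, and every further diagonal entry exceeds $E$ by at least 54. By induction, the continued-fraction remainders $R_A$ and $R_B$ lie in $(0,1)$.

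In this elimination, the first pivot of $H-E$ is negative, and all pivots beyond the second are positive. The remaining pivot is $-\mathcal A$ or $-\mathcal B$. By Sylvester's law of inertia, $\mathcal A(E)$ has the sign of $E-E_2(0)$, and $\mathcal B(E)$ has the sign of $E-E_2(1)$. Inserting the extreme remainders 0 and 1 gives:

| $V_0/E_r$ | $s$ | $\mathcal A(8.03)$ | $\mathcal B(9.03)$ | Conclusion |
|---|---|---|---|---|
| 26 | 6.50 | $>0.04$ | $<-0.03$ | $\Delta_2>1$ |
| 27 | 6.75 | $<-0.06$ | $>0.01$ | $\Delta_2<1$ |

Monotonicity of $\Delta_2$ gives $26E_r<V_2^c<27E_r$.

## Appendix B: Critical depth of high bands

We use standard semiclassical arguments [14]. Put $s=\lambda n^2$ and let $n\to\infty$. By Weyl's law, $E_n(k)/s\to e$ uniformly in $k$, where

$$
\int_0^\pi(e-2\cos2x)_+^{1/2}\,dx=\frac{\pi}{\sqrt\lambda}.
$$

The integral equals 4 at $e=2$.

If $\lambda<\pi^2/16$, then $e>2$ and there are no turning points. The Liouville–Green approximation gives

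$$
\cos\pi K(E)=\cos\Theta(E)+O(s^{-1/2}),\qquad \Theta=\int_0^\pi\sqrt{E-V}\,dx,
$$

uniformly for $E/s$ near $e$. The left side vanishes at $E_n(1/2)$, and $d\Theta/dE=O(s^{-1/2})$. The band thus contains an interval of length proportional to $\sqrt s$, so $\Delta_n\to\infty$.

If $\lambda>\pi^2/16$, then $e<2$. On a fixed interval $|x|\le2\ell$ we have $2(V-E)\ge\nu^2$, with $\nu$ proportional to $\sqrt s$. Let $\Psi$ be the Bloch wave normalized on one cell. On that interval its density satisfies

$$
\rho_{xx}=2|\Psi_x|^2+2(V-E)\rho\ge\nu^2\rho .
$$

Hence $\rho(x+y)+\rho(x-y)\ge2\rho(x)\cosh\nu y$ for $|x|,|y|\le\ell$. Integrating over $0<y<\ell$ gives $\rho(x)\le\nu/(2\sinh\nu\ell)$ for $|x|\le\ell$.

The current $\operatorname{Im}(\Psi^*\Psi_x)$ is constant, with modulus $|E_n'|/2\pi$, and $\|\Psi_x\|^2\le4s$. Integrating the current over $|x|\le\ell$ and applying the Cauchy–Schwarz inequality shows that $E_n'$ is exponentially small. So $\Delta_n\to0$.

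Since $\Delta_n$ is monotone in $s$, the critical value of $s/n^2$ tends to $\pi^2/16$. With $V_0=4sE_r$, this is the limit in Eq. (11).

## Appendix C: Leakage from the D band

### 1. Reduction to two levels

On $0\le k\le\frac12$, apply Eq. (4) to {P, D}, with the basis starting from $\phi_2(0)$ and $\phi_1(0)$. These even and odd Mathieu functions are analytic in $s$ through $s=0$. The matrix $h$ is therefore real, symmetric and analytic in $(k,s)$.

Translation by $\pi/2$ changes the sign of $s$ and of both basis vectors, so $h$ is even in $s$. At $k=0$ it is diagonal, with splitting $s^2/2+O(s^4)$. At $s=0$ it equals $4+k^2+4k\tau_x$, for a suitable choice of signs, where $\tau_x,\tau_z$ denote Pauli matrices. Up to a multiple of the identity,

$$
h=\tfrac14s^2f(k,s)\,\tau_z+4k\,g(k,s)\,\tau_x ,
$$

where $f$ and $g$ are analytic and even in $s$, with $f(0,0)=1$ and $g(k,0)=1$.

Put $y=16k/s^2$, $Y=8/s^2$ and $\eta=64\epsilon/s^4$. Then

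$$
i\eta\,\partial_yc=(f\tau_z+yg\,\tau_x)c,\qquad 0\le y\le Y,\qquad c(0)=(1,0)^T.
$$

Write $f+iyg=\omega e^{i\theta}$. For small $s$, $\omega$ is bounded above and below by constant multiples of $1+y$. Each $y$ derivative of $f$ or $g$ brings a factor $s^2=O((1+y)^{-1})$. With dots denoting $y$ derivatives, we obtain uniformly in $s$

$$
\dot\theta=O((1+y)^{-2}),\qquad b\equiv\frac{\dot\theta}{4\omega},\qquad \partial_y^{\,l}b=O((1+y)^{-3-l}).
$$

Also $b(0)=\frac14+O(s^2)$.

Let $\alpha$ and $\beta$ be the amplitudes of the upper and lower levels, with dynamical phases removed. They satisfy

$$
\dot\alpha=\tfrac12\dot\theta\,e^{i\Omega}\beta,\qquad
\dot\beta=-\tfrac12\dot\theta\,e^{-i\Omega}\alpha,\qquad
\Omega=\frac2\eta\int_0^y\omega ,
$$

with $\alpha(0)=1$ and $\beta(0)=0$. Applying Eq. (5) to {S, P} and {D, F} on $\frac12\le k\le1$ gives

$$
\sqrt L=|\beta(Y)|+O(\epsilon). \tag{C1}
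$$

### 2. Proof of fact (i)

Integration by parts gives

$$
\beta(y)=i\eta\left[b(0)-b\,\alpha e^{-i\Omega}\right]
+i\eta\int_0^y\left(\dot b\,\alpha e^{-i\Omega}+\tfrac12b\,\dot\theta\,\beta\right)dy'.
$$

Thus $\beta=O(\eta)$ uniformly, and the second term of the integral is $O(\eta)$. The first term is also $O(\eta)$, after another integration by parts. Since $b(Y)=O(s^6)$,

$$
|\beta(Y)|=\frac\eta4\left[1+O(s^2+\eta)\right].
$$

Because $\epsilon=o(\eta)$, Eq. (C1) gives $L\sim\eta^2/16=256\,\epsilon^2/s^8$.

### 3. Proof of fact (ii)

Suppose that $L\to0$ along a sequence with $\epsilon/s^4$ bounded below. After passing to a subsequence, $\mu=s^2/(4\sqrt\epsilon)$ tends to a finite $\mu_0\ge0$. In the variable $\xi=k/\sqrt\epsilon$, the equation converges on bounded intervals to

$$
i\,\partial_\xi c=(\mu_0\tau_z+4\xi\tau_x)c,\qquad c(0)=(1,0)^T. \tag{C2}
$$

Beyond the point $y=4\xi/\mu$, the amplitude $\beta$ changes by at most $\frac12\int_y^Y|\dot\theta|=O(\mu/\xi)$, uniformly along the sequence. Hence $L$ converges to the final lower-level population of Eq. (C2). This is the half-crossing problem of Ref. [10].

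The solution obeys $c(-\xi)=\tau_z\,c(\xi)^*$. If its lower-level population vanished at $+\infty$, it would also vanish at $-\infty$. The full sweep would then have no transition between the adiabatic levels. This contradicts the Landau–Zener probability $e^{-\pi\mu_0^2/4}>0$ [15], and proves fact (ii).

## References

[1] M. Ben Dahan, E. Peik, J. Reichel, Y. Castin, and C. Salomon, Phys. Rev. Lett. **76**, 4508 (1996).

[2] L. Fallani *et al.*, Phys. Rev. Lett. **91**, 240405 (2003).

[3] A. Browaeys, H. Häffner, C. McKenzie, S. L. Rolston, K. Helmerson, and W. D. Phillips, Phys. Rev. A **72**, 053605 (2005).

[4] K. E. McAlpine, D. Gochnauer, and S. Gupta, Phys. Rev. A **101**, 023614 (2020).

[5] A. Alibabaei *et al.*, arXiv:2602.00365.

[6] Z. Yu, J. Tian, P. Peng, D. Mao, X. Chen, and X. Zhou, arXiv:2210.08255.

[7] M. R. Geller and G. Vignale, arXiv:cond-mat/9408067.

[8] P. Kargaev and E. Korotyaev, Commun. Math. Phys. **169**, 597 (1995); E. Korotyaev, arXiv:math-ph/0703017, Lemma 3.2.

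[9] S. Tchoumakov and S. Florens, arXiv:2109.06600; D. Berenstein and G. Hulsey, arXiv:2109.06251; D. Berenstein and U. Moitra, arXiv:2610.36031.

[10] N. V. Vitanov, arXiv:quant-ph/9811066; B. Damski and W. H. Zurek, arXiv:cond-mat/0511709.

[11] *NIST Digital Library of Mathematical Functions*, Chap. 28.

[12] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).

[13] V. A. Marchenko and I. V. Ostrovskii, Mat. Sb. **97**, 540 (1975).

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6; M. I. Weinstein and J. B. Keller, SIAM J. Appl. Math. **47**, 941 (1987).

[15] C. Zener, Proc. R. Soc. London A **137**, 696 (1932).
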